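# The Capacity of Private Information Retrieval Over the Gaussian MAC With Many Rounds or Many Servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user wants one of $M$ messages stored at $N$ servers, which answer over a Gaussian multiple access channel (MAC) with gains $h_k$ and per-server power $P$. The requested index must be perfectly hidden from each server, or more generally from each coalition in a given family. We determine the capacity as $M\to\infty$ when queries may depend on earlier channel outputs. For every number of servers, gain vector, SNR and collusion pattern it equals $\frac12\log(1+V)$, where $V$ is the value of a semidefinite program. Without collusion, $V=P\min\{H/2,\,H-\max_k|h_k|\}^2$ with $H=\sum_k|h_k|$. Privacy therefore costs exactly a factor of four in SNR, unless one server outweighs all the others.

We then return to a single round of queries and non-colluding servers. For equal gains, the same formula is the exact capacity at $\lceil N/2\rceil-1$ values of the SNR. It is also approached uniformly over all SNRs as the number of servers grows, in particular under Gaussian block fading.

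## I. Introduction

Private information retrieval (PIR), introduced by Chor *et al.* [1], lets a user fetch a message from replicated servers without telling any of them which message it is. In the information-theoretic formulation only the download is charged. Over separate noiseless links the capacity is known [2], also when servers collude in groups of bounded size [3] or according to an arbitrary pattern [4], [5]. Sun and Jafar [6] studied *multiround* PIR, in which queries may depend on earlier answers. They showed that on such links it has the same capacity as single-round PIR.

On a wireless link the answers are superposed. Banawan and Ulukus [7] showed that retrieval and channel coding cannot in general be designed separately over a MAC, and that privacy is free on certain binary MACs. Shmuel and Cohen [8], with the correction [9], took up the Gaussian MAC. For unit gains their lattice scheme achieves $\frac12\log^+(\frac12+\lfloor N/2\rfloor^2P)$. Elimelech and Cohen [10] extended this to arbitrary gains. They achieve
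$$\tfrac12\log^+\!\left(\tfrac12+Pg^2\right)\tag{1}$$
whenever there are two disjoint groups of servers, each with total absolute gain at least $g$.

These papers measure their rates against the capacity without privacy, which is $\frac12\log(1+PH^2)$ [11]. At high SNR they stay at least one bit below it. They leave open whether that bit is the price of privacy or a defect of the schemes, and [9] lists the capacity as unsolved.

### A. Main Contributions

Theorem 1 gives the exact capacity of multiround PIR over the Gaussian MAC in the limit of many messages, with no restriction on the other parameters. The rate is achievable for every $M$, and the converse exceeds it by $O(\log M/M)$. The converse also covers single-round schemes, so for large databases the missing bit cannot be recovered. For $N$ servers with unit gains, any $r$ of which may collude, the capacity is
$$\frac12\log\left(1+\frac{N^2P}{\big(1+\sqrt{r(N-1)/(N-r)}\big)^2}\right).$$
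For $r=1$ this is $\frac12\log(1+N^2P/4)$, whether $N$ is even or odd.

Theorem 2 concerns the single-round model of [8]. It gives exact capacities for every $N\ge3$ at a family of SNRs. It also gives the capacity at all SNRs, up to an error that vanishes as the servers become numerous.

We do not determine the exact capacity for fixed $M$, nor the single-round capacity for all parameters. As in [2]–[10], the upload is not charged, and our queries are very large.

Several of the tools have precedents.

- Sharing a function through its table of values is the elementary form of function secret sharing [12].
- Our feedback recursion is a vector version of the Schalkwijk–Kailath scheme [13]. Feedback was used to improve computation over the Gaussian MAC in [14].
- Conditional mutual information bounds secret-key rates [15], and Ahlswede and Cai [16] spend in one block the secrecy generated in earlier blocks.
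- The single-round scheme selects correlated codewords as in Marton's coding [17] and its use in diamond networks [18], [19].

The main new step is a feedback code that loses no rate against any coalition and that can be made *exactly* private against all coalitions at once.

### B. Paper Outline

Section II states the problem and reduces it to the design of a channel code. Section III proves the multiround capacity theorem and evaluates it. Section IV treats a single round and block fading.

## II. System Model and Problem Statement

### A. Notational Conventions

Logarithms are natural and $[N]=\{1,\dots,N\}$. Vectors and matrices are bold. We write $\mathbf x_T$ for the coordinates of $\mathbf x$ in $T$, and $\mathbf x^t=(\mathbf x_1,\dots,\mathbf x_t)$. The density of $\mathcal N(0,v)$ is $\varphi_v$, and $\mathsf h(\cdot)$ is differential entropy. Inequalities between measures hold setwise. We put $H=\sum_k|h_k|$ and $h_{\max}=\max_k|h_k|$.

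### B. System Model

Each server stores $W=(W_1,\dots,W_M)$, where the messages are independent and uniform on $\mathbb Z_q$. The user wants $W_\theta$, with $\theta$ uniform on $[M]$, and has private randomness $\omega$. At times $t=1,\dots,n$ the user sends server $k$ a query $Q_{k,t}$, which is a function of $(\theta,\omega,Y^{t-1})$. The server transmits $x_{k,t}$, a function of $(Q_k^t,W)$. The user receives
$$Y_t=\mathbf h^{\mathsf T}\mathbf x_t+Z_t,\qquad Z_t\ \text{i.i.d. }\mathcal N(0,1).$$
The variables $W,\theta,\omega,Z^n$ are independent, and the user knows $\mathbf h$. We require $\mathbb E\sum_tx_{k,t}^2\le nP$ for each $k$. The codes constructed below meet this bound surely.

A *collusion pattern* is a nonempty family $\mathcal T$ of subsets of $[N]$. Privacy requires that
$$\text{for each }T\in\mathcal T,\ \text{the law of }(Q_T^n,W)\text{ is the same for all values of }\theta.\tag{2}$$
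Without collusion, $\mathcal T$ consists of the singletons. A scheme is *single-round* if its queries do not depend on the outputs. A single round without collusion is the model of [8].

### C. Performance Metric

A rate $R$ is achievable if there are private schemes with $n\to\infty$ and $\frac1n\log q\to R$ in which the user recovers $W_\theta$ from $(\theta,\omega,Y^n)$ with vanishing error probability. Let $C_M$ be the supremum of achievable rates, and let $C_M^{(1)}\le C_M$ be the supremum for single-round schemes. Both are nonincreasing in $M$, since surplus messages can be filled with public dummy data. Their limits are $C_\infty$ and $C_\infty^{(1)}$.

### D. Coding Schemes and Oblivious Codes

Both of our schemes come from an auxiliary problem, in which one encoder controls all $N$ inputs and sees the past outputs.

A *causal kernel* $G(\cdot\|y)$ is a family of probability laws for $\mathbf x^n$, measurably indexed by $y\in\mathbb R^n$, such that the law of $\mathbf x^t$ depends only on $y^{t-1}$ [20]. It is implemented by drawing each $\mathbf x_t$ from its conditional law given the past. When it is connected to the channel, which we call *closed loop*, the inputs and outputs have joint law
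$$G(d\mathbf x^n\|y)\prod_t\varphi_1(y_t-\mathbf h^{\mathsf T}\mathbf x_t)\,dy.\tag{3}$$

A *code* consists of causal kernels $G_m$, $m\in\mathbb Z_q$, and a decoder $\hat m(Y^n)$. Its error probability is computed in closed loop with $m$ uniform. The code is *oblivious* if, for every $T\in\mathcal T$ and **every** $y$, the law of $\mathbf x_T^n$ under $G_m(\cdot\|y)$ does not depend on $m$.

**Lemma 1.** *Suppose a sequence of oblivious codes has rate tending to $R$ and vanishing error probability. Suppose also that in closed loop, with probability tending to one, $\sum_tx_{k,t}^2\le nP+n^{3/4}$ for all $k$. Then $C_M\ge R$ for every $M$. If the kernels do not depend on $y$, then $C_M^{(1)}\ge R$.*

*Proof.* First silence each input sequence from the moment its energy would exceed $nP+n^{3/4}$. This operation is causal and acts on each server separately. It therefore preserves obliviousness, and it changes the error probability by $o(1)$. Appending $\lceil n^{3/4}/P\rceil$ idle slots then meets the power constraint at no asymptotic cost.

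The user draws a uniform pad $\kappa\in\mathbb Z_q$. For every possible database $w\in\mathbb Z_q^M$, the user runs a copy of the encoder with message $w_\theta+\kappa$ and an independent seed $\omega_w$. All copies are fed the actual channel outputs. Let $\mathbf x_t(w)$ be the input produced by copy $w$.

The query $Q_{k,t}$ is the table $(x_{k,t}(w))_w$, and the server transmits the entry indexed by $W$. Copy $W$ thus runs in closed loop with a uniform message. The user outputs $\hat m-\kappa$, with the error probability of the code.

To prove privacy, fix $\theta$ and condition on $W=w$. The pair $(Y^n,\mathbf x^n(w))$ is a closed-loop run with a uniform message, so its law does not depend on $\theta$. Now condition also on $(\kappa,\omega_w,Z^n)$, which fixes this pair and in particular fixes $Y^n=y$. The other copies $w'$ are then independent, with laws $G_{w'_\theta+\kappa}(\cdot\|y)$. By obliviousness, their $T$-marginals depend on $y$ only. Hence the law of $(Y^n,Q_T^n)$ given $W=w$ does not depend on $\theta$. ∎

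The proof shows that privacy survives even if the coalition is shown $Y^n$.

## III. Multiround PIR for the AWGN MAC

For a positive semidefinite matrix $\mathbf K$ and $T\subseteq[N]$, define
$$v_T(\mathbf K)=\min_{\mathbf a:\ \operatorname{supp}\mathbf a\subseteq T}(\mathbf h-\mathbf a)^{\mathsf T}\mathbf K(\mathbf h-\mathbf a).$$
This is the variance of $\mathbf h^{\mathsf T}\mathbf x$ given $\mathbf x_T$ when $\mathbf x\sim\mathcal N(0,\mathbf K)$. Put
$$V=\max_{\mathbf K\succeq0,\ K_{kk}\le P}\ \min_{T\in\mathcal T}v_T(\mathbf K).\tag{4}$$
The objective is a minimum of linear functions of $\mathbf K$. It is therefore concave and upper semicontinuous, and the maximum is attained. Schur complements turn (4) into a semidefinite program.

**Theorem 1.** *For all $N,\mathbf h,P,\mathcal T$ and $M$,*
$$\frac12\log(1+V)\le C_M\le\frac12\log\left(1+\Big(1+\frac1M\Big)^2V+\frac{2P\|\mathbf h\|^2}{M}\right)+\frac N{2M}\log(1+M^2).$$
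*In particular,*
$$C_\infty=\tfrac12\log(1+V).$$

The useful part of the received power is thus the part that no coalition can predict from its own transmissions. Fully coherent transmission maximizes the received power but leaves none of it unpredictable. The program (4) finds the best compromise.

### A. An Upper Bound

**Lemma 2.** *Take any private scheme with error probability $P_e$, and let $\mathbf K=\frac1n\sum_t\mathbb E\,\mathbf x_t\mathbf x_t^{\mathsf T}$. For every $T\in\mathcal T$, every $\mathbf a$ supported on $T$ and every $c>0$,*
$$\frac{(1-P_e)\log q-\log2}{n}\le\frac12\log\Big(1+(\mathbf h-\mathbf a)^{\mathsf T}\mathbf K(\mathbf h-\mathbf a)+c\|\mathbf a\|^2\Big)+\frac{|T|}{2M}\log\Big(1+\frac Pc\Big).$$

*Proof.* Let $\tilde{\mathbf x}_t=\mathbf x_{T,t}+\mathbf n_t$, where the $\mathbf n_t$ are i.i.d. $\mathcal N(0,c\mathbf I)$ and play no part in the scheme. Put
$$\mathcal V=(Q_T^n,\tilde{\mathbf x}^n),\qquad\mathcal O=(\omega,Y^n,\tilde{\mathbf x}^n).$$
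A subscript $i$ means that $\theta=i$ is fixed, in which case $\mathcal O$ determines $\mathcal V$. By (2), the law of $(W,\mathcal V)$ does not depend on $i$.

The chain rule gives $I_i(W;\mathcal O)=A_i+B_i$, where
$$A_i=\sum_t\big[\mathsf h_i(\tilde{\mathbf x}_t\mid\omega,Y^{t-1},\tilde{\mathbf x}^{t-1})-\mathsf h(\mathbf n_t)\big],\qquad B_i=\sum_t\big[\mathsf h_i(Y_t\mid\omega,Y^{t-1},\tilde{\mathbf x}^{t})-\mathsf h(Z_t)\big].$$
Since $Q_T^t$ is a function of $(\omega,Y^{t-1})$, we also have
$$I(W;\mathcal V)\ge\sum_tI(W;\tilde{\mathbf x}_t\mid Q_T^t,\tilde{\mathbf x}^{t-1})=\sum_t\big[\mathsf h(\tilde{\mathbf x}_t\mid Q_T^t,\tilde{\mathbf x}^{t-1})-\mathsf h(\mathbf n_t)\big]\ge A_i.\tag{5}$$
Next,
$$I_i(W_i;\mathcal O)\le I(W_i;\mathcal V)+I_i(W;\mathcal O\mid\mathcal V)=I(W_i;\mathcal V)+A_i+B_i-I(W;\mathcal V).$$
The messages are independent, so $\sum_iI(W_i;\mathcal V)\le I(W;\mathcal V)$. Average over $i$, denoting averages by bars, and use (5):
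$$\frac1M\sum_iI_i(W_i;\mathcal O)\le\bar A+\bar B-\Big(1-\frac1M\Big)I(W;\mathcal V)\le\bar B+\frac{\bar A}M.$$

The Gaussian entropy bound and Jensen's inequality give $\bar A\le\frac{n|T|}2\log(1+P/c)$. Applying the same two facts to $Y_t-\sum_{k\in T}a_k\tilde x_{k,t}$ bounds $\bar B/n$ by the first term in the lemma. Fano's inequality finishes the proof. ∎

*Proof of the upper bound in Theorem 1.* Take $c=P/M^2$. The diagonal of $\mathbf K+c\mathbf I$ is at most $(1+M^{-2})P$. By (4) and scaling, there are $T$ and $\mathbf a$ with
$$(\mathbf h-\mathbf a)^{\mathsf T}\mathbf K(\mathbf h-\mathbf a)+c\|\mathbf h-\mathbf a\|^2\le(1+M^{-2})V.$$
Moreover $\|\mathbf a\|^2\le(1+\frac1M)\|\mathbf h-\mathbf a\|^2+(1+M)\|\mathbf h\|^2$. Hence
$$(\mathbf h-\mathbf a)^{\mathsf T}\mathbf K(\mathbf h-\mathbf a)+c\|\mathbf a\|^2\le\Big(1+\frac1M\Big)^2V+\frac{2P\|\mathbf h\|^2}{M},$$
and Lemma 2 applies. ∎

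### B. A Joint PIR Scheme

We construct oblivious codes for Lemma 1. In that lemma, every copy of the encoder but one is fed outputs that it did not produce. Our encoder detects this through a likelihood ratio and stops. The probability that it keeps going is so small that a rarely used decoy mode can cancel its dependence on the message exactly.

*Proof of the lower bound in Theorem 1.* Assume $V>0$, and let $\mathbf K$ attain (4). Write $v_T=v_T(\mathbf K)$ and let $\mathbf a_T$ be a corresponding minimizer. The normal equations read
$$\big(\mathbf K(\mathbf h-\mathbf a_T)\big)_k=0\quad\text{for }k\in T.\tag{6}$$
Put $\sigma^2=\mathbf h^{\mathsf T}\mathbf K\mathbf h\ge V$ and $\gamma=(1+\sigma^2)^{-1/2}$.

Fix $0<R<R_0:=\frac12\log(1+V)$ and an integer $L\ge2$. The code has $L$ stages of length $b$, so $n=Lb$, and we let $b\to\infty$. Divide the real line into $J=\lfloor e^{bR}\rfloor$ intervals of equal probability under $\mathcal N(0,\sigma^2)$. A message is $m=(m_2,\dots,m_L)\in[J]^{L-1}$, so the rate tends to $(1-1/L)R$.

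**Step 1: the ideal encoder.** At the first time of stage $s$, draw a fresh $\mathbf x_t\sim\mathcal N(0,\mathbf K)$, conditioned on $\mathbf h^{\mathsf T}\mathbf x_t$ lying in interval $m_s$. There is no conditioning in stage 1. Within a stage, set
$$\mathbf x_{t+1}=\gamma\Big(\mathbf x_t-\mathbf K\mathbf h\,(y_t-\mathbf h^{\mathsf T}\mathbf x_t)+\boldsymbol\xi_t\Big),\qquad\boldsymbol\xi_t\sim\mathcal N\big(0,\ \sigma^2\mathbf K-\mathbf K\mathbf h\mathbf h^{\mathsf T}\mathbf K\big),\tag{7}$$
with fresh $\boldsymbol\xi_t$. The covariance of $\boldsymbol\xi_t$ is positive semidefinite by Cauchy–Schwarz, and $\mathbf h^{\mathsf T}\boldsymbol\xi_t=0$ almost surely.

Consider the closed loop with a uniform message. Each stage then starts from an unconditioned $\mathcal N(0,\mathbf K)$ vector, and $Y_t-\mathbf h^{\mathsf T}\mathbf x_t=Z_t$. All inputs and outputs are therefore jointly Gaussian. They have the following three properties.

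(i) *The input $\mathbf x_t$ has law $\mathcal N(0,\mathbf K)$ and is independent of $Y^{t-1}$. For $u\le t$, $\mathbb E\,\mathbf x_t\mathbf x_u^{\mathsf T}$ equals $\gamma^{t-u}\mathbf K$ within a stage and zero across stages.*

This follows by induction. The covariance of $\mathbf x_{t+1}$ is $\gamma^2(1+\sigma^2)\mathbf K=\mathbf K$. Each of $\mathbf x_t,Z_t,\boldsymbol\xi_t$ is uncorrelated with $Y^{t-1}$, and $\mathbb E\,\mathbf x_{t+1}Y_t=\gamma(\mathbf K\mathbf h-\mathbf K\mathbf h)=0$. Finally, $Z_t$ and $\boldsymbol\xi_t$ are independent of $\mathbf x^t$, which gives the cross-covariances.

(ii) *For every $T\in\mathcal T$, the residual $Y_t-\mathbf a_T^{\mathsf T}\mathbf x_t$ has law $\mathcal N(0,1+v_T)$ and is independent of $(\mathbf x_T^t,Y^{t-1})$.*

The residual equals $(\mathbf h-\mathbf a_T)^{\mathsf T}\mathbf x_t+Z_t$. By (i), it is uncorrelated with $Y^{t-1}$. Its covariance with $x_{k,u}$, for $k\in T$ and $u\le t$, is a multiple of the left side of (6). This is the purpose of $\boldsymbol\xi_t$: it makes every lagged covariance proportional to $\mathbf K$, so one recursion serves all coalitions.

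(iii) *The message can be decoded from $Y^n$ with vanishing error probability.*

Put $S_t=\mathbf h^{\mathsf T}\mathbf x_t$. Then (7) gives $S_t=\gamma S_{t+1}+\gamma^2\sigma^2Y_t$. The outputs of a stage therefore determine its first value $S_{\rm first}$ up to the error $\gamma^{b-1}S_{\rm last}$. The wrong interval is chosen only if $|S_{\rm last}|>\sigma b$, or if $S_{\rm first}$ lies within $\sigma b\gamma^{b-1}$ of an interval endpoint. This has probability at most $2e^{-b^2/2}+Jb\gamma^{b-1}$, which vanishes because $e^R<1/\gamma$.

**Step 2: a change of measure.** Let $F_m^t(\cdot\|y)$ be the law of the first $t$ ideal inputs when the encoder is fed a fixed sequence $y$. Let $F^t$ be its average over $m$. If time $t$ lies in stage $s$, only $m_2,\dots,m_s$ have been used, so
$$F_m^t\le J^{s-1}F^t.\tag{8}$$
Define
$$\ell_t^T=\prod_{u\le t}\frac{\varphi_1(y_u-\mathbf h^{\mathsf T}\mathbf x_u)}{\varphi_{1+v_T}(y_u-\mathbf a_T^{\mathsf T}\mathbf x_u)}.$$
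Let $\mu_T^t(\cdot\|y)$ be the causal kernel that draws $\mathbf x_{T,u}$, for $u=1,\dots,t$, from its closed-loop Gaussian conditional law given $\mathbf x_T^{u-1}$ and $Y^{u-1}=y^{u-1}$. We use versions of these laws whose means are linear in the past. We claim that for every $y$,
$$\text{the }T\text{-marginal of the measure }\ \ell_{t-1}^T\,F^t(\cdot\|y)\ \text{ is }\ \mu_T^t(\cdot\|y).\tag{9}$$

To see this, note that in closed loop the law of $(\mathbf x^t,Y^{t-1})$ is
$$F^t(d\mathbf x^t\|y)\prod_{u<t}\varphi_1(y_u-\mathbf h^{\mathsf T}\mathbf x_u)\,dy^{t-1}.$$
By (ii) and the chain rule, the law of $(\mathbf x_T^t,Y^{t-1})$ is
$$\mu_T^t(d\mathbf x_T^t\|y)\prod_{u<t}\varphi_{1+v_T}(y_u-\mathbf a_T^{\mathsf T}\mathbf x_u)\,dy^{t-1}.$$
So the $T$-marginal of the first weighted kernel equals the second weighted kernel for almost every $y$. Both kernels are weakly continuous in $y$, and both weights are bounded and continuous. Equality therefore holds for every $y$. The second weight is positive and depends on the inputs only through $\mathbf x_T$, and dividing by it gives (9).

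**Step 3: stopping.** Put $D=2^{|\mathcal T|}-1$, $\varepsilon=1/n$ and $\eta=\varepsilon/(Dn)$. The *stopped encoder* follows the ideal one throughout stage 1. At a time $t$ in stage $s\ge2$, it stops if
$$\ell_{t-1}^T<J^{s-1}/\eta\quad\text{for some }T\in\mathcal T.$$
From then on, including time $t$, it sends zero. Call its causal kernel $\tilde F_m$.

For $A\subseteq[N]$, let $E_A$ act on signed measures by pushing them forward under the map that zeroes the inputs of all servers outside $A$. These operators are linear and positive, preserve total mass and causality, and satisfy $E_AE_B=E_{A\cap B}$. We regard $\mu_T^\tau$ as a law on full input sequences by padding with zeros.

Split $\tilde F_m$ according to the last time $\tau$ at which the encoder follows the ideal one. The part with $\tau=b$ does not depend on $m$. Write $\tilde F'_m$ for the sum of the parts with $\tau>b$.

On the part with a given $\tau>b$, lying in stage $s$, we have $\ell_{\tau-1}^T\ge J^{s-1}/\eta$. By (8), this part is at most $\eta\,\ell_{\tau-1}^TF^\tau$, padded with zeros. Thus (9) gives, for every $m$, $y$ and $T\in\mathcal T$,
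$$E_T\tilde F'_m\le\eta\sum_{\tau=1}^n\mu_T^\tau.\tag{10}$$

**Step 4: exact obliviousness.** Define
$$\Pi=\mathrm{Id}-\prod_{T\in\mathcal T}(\mathrm{Id}-E_T)=\sum_{\emptyset\ne\mathcal S\subseteq\mathcal T}(-1)^{|\mathcal S|+1}E_{\cap\mathcal S}.$$
The $E_T$ are commuting projections, so $E_T\Pi=E_T$ for all $T\in\mathcal T$. For each of the $D$ nonempty subfamilies $\mathcal S$, choose a member $T(\mathcal S)\in\mathcal S$. Then
$$\mu^*=\frac1{Dn}\sum_{\mathcal S}\sum_{\tau=1}^nE_{\cap\mathcal S}\,\mu_{T(\mathcal S)}^\tau$$
is a causal kernel that does not depend on $m$.

Fix a reference message $m_0$ and put $\Delta_m=\tilde F_m-\tilde F_{m_0}=\tilde F'_m-\tilde F'_{m_0}$. Since $E_{\cap\mathcal S}=E_{\cap\mathcal S}E_{T(\mathcal S)}$, inequality (10) gives
$$\pm E_{\cap\mathcal S}\Delta_m\le\eta\sum_\tau E_{\cap\mathcal S}\,\mu_{T(\mathcal S)}^\tau.$$
Summing over $\mathcal S$ yields $\Pi\Delta_m\le\varepsilon\mu^*$. Our code is
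$$G_m=(1-\varepsilon)\tilde F_m+\big[\varepsilon\mu^*-(1-\varepsilon)\Pi\Delta_m\big].$$
The bracket is the decoy mode. It is nonnegative and causal, and it has mass $\varepsilon$ because $\Delta_m$ has mass zero. So $G_m$ is a causal kernel. For every $T\in\mathcal T$,
$$E_TG_m=(1-\varepsilon)E_T\tilde F_{m_0}+\varepsilon E_T\mu^*,$$
which does not depend on $m$. The code is oblivious.

**Step 5: error probability and power.** The closed-loop law (3) is linear in the kernel. A run of $G_m$ therefore agrees with a run of the ideal encoder, except with probability at most $\varepsilon$ plus the probability that the ideal run triggers the stopping rule.

In the ideal run, the variables $\zeta_u=(Y_u-\mathbf a_T^{\mathsf T}\mathbf x_u)/\sqrt{1+v_T}$ are i.i.d. standard normal by (ii), and
$$\log\ell_t^T=\frac t2\log(1+v_T)+\frac12\sum_{u\le t}(\zeta_u^2-1)-\frac12\sum_{u\le t}(Z_u^2-1).$$
Apply Kolmogorov's maximal inequality to each sum. With probability tending to one, $\log\ell_t^T\ge tR_0-n^{2/3}$ for all $t\le n$ and all $T\in\mathcal T$. For $t$ in stage $s\ge2$ and large $b$, this gives
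$$\log\ell_{t-1}^T\ge(s-1)bR_0-n^{2/3}\ge(s-1)bR+\log(1/\eta).$$
So the encoder does not stop, and (iii) shows that the error probability vanishes.

By (i), $\sum_tx_{k,t}^2$ has mean at most $nP$ and variance $O(n)$ in the ideal run. Chebyshev's inequality gives the power condition of Lemma 1. Hence $C_M\ge(1-1/L)R$. Letting $L\to\infty$ and $R\uparrow R_0$ completes the proof. ∎

*Remark 1 (number of rounds).* The number of rounds need not grow with the message length. Fix one scheme from Lemma 1, with error probability $P_e$, and run many independent instances in parallel. Because of the pad, they form a memoryless additive-noise channel on $\mathbb Z_q$ with capacity at least $(1-P_e)\log q-\log2$. The servers apply an outer code to each message. Privacy is preserved because it holds conditionally on every database value. Thus any rate below $\frac12\log(1+V)$ is achievable with a fixed number of rounds.

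### C. Gap From Channel Capacity

**Corollary 1.** *Without collusion,*
$$C_\infty=\frac12\log\Big(1+P\min\{H/2,\ H-h_{\max}\}^2\Big).$$
*Moreover, for all $M\ge2$,*
$$C_M\le\frac12\log\Big(1+\frac{PH^2}4\Big)+\frac12\log\frac M{M-1}+\frac{\log M}{2M}.\tag{11}$$

*Proof.* By changing signs and discarding servers with zero gain, assume that every $h_k>0$. Let $\mathbf a_k=\frac H2\mathbf e_k$, where $\mathbf e_k$ is the $k$th unit vector. For every feasible $\mathbf K$,
$$\sum_k\frac{h_k}H(\mathbf h-\mathbf a_k)^{\mathsf T}\mathbf K(\mathbf h-\mathbf a_k)=\mathbf h^{\mathsf T}\mathbf K\mathbf h-\sum_kh_k(\mathbf K\mathbf h)_k+\frac H4\sum_kh_kK_{kk}\le\frac{PH^2}4.$$
Hence $V\le PH^2/4$. Lemma 2, with the best $k$ and $c=P/(M-1)$, gives (11). Taking $\mathbf a=h_k\mathbf e_k$ for the strongest server gives $V\le P(H-h_{\max})^2$.

If $h_{\max}\le H/2$, the gains are the side lengths of a possibly degenerate planar polygon. So there are unit vectors $\mathbf u_k\in\mathbb R^2$ with $\sum_kh_k\mathbf u_k=0$. Take
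$$x_k=\sqrt{P/2}\,(g_0+\mathbf u_k^{\mathsf T}\mathbf g),\qquad(g_0,\mathbf g)\sim\mathcal N(0,\mathbf I_3).$$
Then $\mathbf h^{\mathsf T}\mathbf x=H\sqrt{P/2}\,g_0$, and its variance given any $x_k$ is $PH^2/4$.

If $h_{\max}>H/2$, the strongest server attenuates its signal so that its effective gain is $H-h_{\max}$. The same construction then gives $P(H-h_{\max})^2$. ∎

When $h_{\max}\le H/2$, privacy replaces the SNR $PH^2$ by exactly $PH^2/4$, and the rate loss tends to one bit at high SNR. The number-partitioning problem that appears in [8], [10] plays no role in the capacity. For example, three servers with unit gains have effective SNR $9P/4$, whereas (1) uses only $P$.

**Corollary 2.** *Suppose all gains equal one and any $r$ servers may collude, where $1\le r<N$. Then $C_\infty=\frac12\log(1+V)$ with*
$$V=\frac{N^2P}{\big(1+\sqrt{r(N-1)/(N-r)}\big)^2}.$$

*Proof.* By concavity and symmetry, we may take $\mathbf K$ invariant under permutations. Let its eigenvalues be $\lambda_1$ on the all-ones vector and $\lambda_2$ on the orthogonal complement. At full power, $\lambda_1+(N-1)\lambda_2=NP$. For $|T|=r$, regression on $\sum_{k\in T}x_k$ gives
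$$v_T=N\lambda_1-\frac{Nr\lambda_1^2}{r\lambda_1+(N-r)\lambda_2}=\frac{N(N-r)}{(N-r)/\lambda_1+r/\lambda_2}.$$
By Cauchy–Schwarz, the minimum of the last denominator is $\big(\sqrt{N-r}+\sqrt{r(N-1)}\big)^2/(NP)$. ∎

For fixed $r$ and large $N$, collusion costs a factor $(1+\sqrt r)^2$ in SNR. If $r=\alpha N$ with $0<\alpha<1$, then $V\sim NP(1-\alpha)/\alpha$, so the quadratic beamforming gain is lost.

## IV. A Single-Round Scheme for Many Servers and Block Fading

In this section the servers do not collude. We show that a large number of servers can replace interaction.

**Theorem 2.**

*(a) Let all gains equal one, let $1\le d<N/2$ be an integer, and let $P=\frac{2(N-2d)}{dN^2}$. Then*
$$C_\infty^{(1)}=\frac12\log\Big(1+\frac{N^2P}4\Big)=\frac12\log\frac N{2d}.$$

*(b) Let $\rho=h_{\max}/H\le1/16$. For every $P>0$ and $M\ge2$,*
$$-\frac43\sqrt\rho\ \le\ C_M^{(1)}-\frac12\log\Big(1+\frac{PH^2}4\Big)\ \le\ \frac12\log\frac M{M-1}+\frac{\log M}{2M}.$$

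For example, with four servers and $P=1/4$ the single-round capacity is exactly half a bit, whereas (1) gives $0.29$ bit.

### A. A Scheme Based on Correlated Codewords

As before, assume that every $h_k>0$.

**Lemma 3.** *Let $\beta=1/(2+\sigma^2)$ with $\sigma^2>0$. Suppose a random set $B\subseteq[N]$ contains each server with probability exactly $\beta$ and always satisfies $\sum_{k\in B}h_k\ge g>0$. If $2\beta^2\sigma^2\le Pg^2$, then for every $M$,*
$$C_M^{(1)}\ge R_1:=\tfrac12\log(1+\sigma^2/2).$$

*Proof.* Let $B$ take the values $B_1,\dots,B_\nu$ with probabilities $p_j>0$. Put $g_j=\sum_{k\in B_j}h_k$ and $A_k=\{j:k\in B_j\}$.

**The input distribution.** Let $\lambda=\sigma^2/(1+\sigma^2)$ and $Y\sim\mathcal N(0,1+\sigma^2)$. Given $Y$, let the variables $U_j\sim\mathcal N(Y,1/(\lambda p_j))$ be independent. The precision of $Y$ given $U=(U_j)_j$ is $1/(1+\sigma^2)+\lambda=1$. Thus $Y=\lambda\sum_jp_jU_j+Z$, with $Z\sim\mathcal N(0,1)$ independent of $U$. Set
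$$x_k=\lambda\sum_{j\in A_k}\frac{p_j}{g_j}U_j.\tag{12}$$
Then $Y=\mathbf h^{\mathsf T}\mathbf x+Z$. The $U_j$ are positively correlated and $\sum_{j\in A_k}p_j=\beta$, so
$$\mathbb E\,x_k^2\le\frac{\lambda^2\beta^2(1+\sigma^2)+\lambda\beta}{g^2}=\frac{2\beta^2\sigma^2}{g^2}\le P.$$
The precision of $Y$ given $U_{A_k}$ is $1/(1+\sigma^2)+\beta\lambda=1/(1+\sigma^2/2)$. Therefore $I(U;Y\mid U_{A_k})=R_1$ for every $k$.

**Codebooks.** Fix a small $\delta>0$. Codebook $j$ has $J_j=\lfloor e^{n(I(U_j;Y)-\delta)}\rfloor$ words of length $n$. We generate the codebooks $\mathcal C$ jointly with a uniform index tuple $\mathbf i=(i_j)_j$. The indexed words are jointly i.i.d. with the law of $U$. Every other word is independent and i.i.d. with the marginal law of its $U_j$.

Form the inputs from the indexed words by (12). Each $i_j$ can be decoded from $(\mathcal C,Y^n)$ with vanishing error, by the usual single-user random coding argument. With probability tending to one, every server's energy is at most $nP+n^{3/4}$.

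**What one server knows.** Fix $k$. Write $A=A_k$, let $A'$ be its complement, and let $J'=\prod_{j\in A'}J_j$. Define
$$f(u^n)=\prod_t\frac{p(u_{A',t}\mid u_{A,t})}{\prod_{j\in A'}p(u_{j,t})}.$$
Given $(\mathbf i_A,\mathcal C)$, the probability of a candidate for $\mathbf i_{A'}$ equals $f/(J'\bar f)$. Here $f$ is evaluated at the candidate's words, and $\bar f$ is the average of $f$ over all $J'$ candidates.

The average $\bar f$ is a likelihood ratio. It compares the law of $(\mathbf i_A,\mathcal C)$ with the law in which all words of the codebooks in $A'$ are drawn independently. Hence $\Pr(\bar f\le e^{-n\delta})\le e^{-n\delta}$.

At the true tuple, $\frac1n\log f$ converges in probability to $\sum_{j\in A'}\mathsf h(U_j)-\mathsf h(U_{A'}\mid U_A)$. Conditional independence given $Y$ shows that this limit equals $\sum_{j\in A'}I(U_j;Y)-R_1$. So, with probability tending to one, the conditional probability of the true tuple satisfies
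$$p(\mathbf i\mid\mathbf i_{A_k},\mathcal C)\le e^{-n(R_1-(\nu+3)\delta)}.\tag{13}$$

**Hashing.** We use the leftover hash lemma [21] in the following form. Suppose $p(\mathbf i\mid E)\le\pi$ outside an event of probability $\epsilon$, and let $\psi$ be an independent, uniformly random map into $\mathbb Z_q$. Then $(\psi(\mathbf i),E,\psi)$ is within total variation $\epsilon+\frac12\sqrt{q\pi}$ of the law in which the first coordinate is uniform and independent of the rest.

Take $q=\lfloor e^{n(R_1-(\nu+4)\delta)}\rfloor$. By (13) and averaging, we can fix $\mathcal C$ and $\psi$ so that two things hold under the conditional law of $\mathbf i$ given $\mathcal C$:

- The decoding error and the probability of excess energy are $o(1)$.
- For each $k$, the law of $(\psi(\mathbf i),\mathbf i_{A_k})$ is within $o(1)$ of the product of the uniform law and the law $\pi_k$ of $\mathbf i_{A_k}$.

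To send $m$, draw $\mathbf i$ conditionally on $\psi(\mathbf i)=m$, or arbitrarily if that event is null. For uniform $m$, this changes the law of $(m,\mathbf i)$ by $o(1)$.

Then, for each $k$, replace $\mathbf i_{A_k}$ by a maximally coupled tuple whose conditional law given $m$ is exactly $\pi_k$. Server $k$'s input is computed from this tuple by (12). The probability that any replacement changes a tuple is $o(1)$. The resulting code is oblivious and uses no feedback, and its decoder outputs $\psi(\hat{\mathbf i})$. Apply Lemma 1 and let $\delta\to0$. ∎

*Proof of Theorem 2.* The upper bounds follow from (11). For the lower bounds, lay consecutive arcs of lengths $h_k$ around a circle of circumference $H$. Place a half-open window of length $\beta H$ uniformly at random. Let $B$ consist of the servers whose arc midpoints lie in the window.

Each server belongs to $B$ with probability $\beta$. The chosen arcs cover the window except for at most $h_{\max}/2$ at each end, so $\sum_{k\in B}h_k\ge\beta H-h_{\max}$.

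(a) Take $\beta=d/N$, so that $\sigma^2=N/d-2$. The window contains exactly $d$ midpoints, so we may take $g=d$. Then $2\beta^2\sigma^2=Pg^2$ and $\sigma^2/2=N^2P/4$, and Lemma 3 applies.

(b) Put $\Gamma=PH^2$. Suppose first that $\Gamma\le\rho^{-1/2}$, and take $\sigma^2=\frac\Gamma2(1-\sqrt\rho)^2$. Then $\rho/\beta\le2\rho+\frac12\sqrt\rho\le\sqrt\rho$, so we may take $g=\beta H(1-\sqrt\rho)$. Lemma 3 gives
$$C_M^{(1)}\ge\frac12\log\Big(1+\frac\Gamma4(1-\sqrt\rho)^2\Big)\ge\frac12\log\Big(1+\frac\Gamma4\Big)-\frac43\sqrt\rho.$$

Suppose next that $\Gamma>\rho^{-1/2}$. Assigning each server in turn to the lighter of two groups produces two groups of total gain at least $H(1-\rho)/2$ each. By [10, Theorem 1], the rate (1) is achievable in a single round for every $M$. That result lets the servers know the gains, which the user can include in the queries. The shortfall of this rate from $\frac12\log(1+\Gamma/4)$ is at most
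$$\frac1\Gamma-\log(1-\rho)\le\frac43\sqrt\rho.\qquad∎$$

### B. Scaling Law Discussion

In the block-fading model of [8], the gains are independent standard Gaussians, constant over a block and known to the user before the queries are sent. The results above then apply to each realization.

**Corollary 3.** *Let $h_1,h_2,\dots$ be i.i.d. $\mathcal N(0,1)$, use the first $N$ of them, and let $M\to\infty$ as $N\to\infty$. Almost surely,*
$$\sup_{P>0}\left|C_M^{(1)}-\frac12\log\Big(1+\frac{N^2P}{2\pi}\Big)\right|\to0,$$
*and the same holds for $C_M$.*

*Proof.* Almost surely, $H/N\to\sqrt{2/\pi}$ and $h_{\max}/H\to0$. Replacing $H$ by $N\sqrt{2/\pi}$ changes $\frac12\log(1+PH^2/4)$ by at most $\big|\log\big(H/(N\sqrt{2/\pi})\big)\big|$, for every $P$. Now apply Theorem 2(b) and (11). ∎

The corresponding expression without privacy is $\frac12\log(1+2N^2P/\pi)$. The two capacities thus have the same scaling in $N$ and $P$ jointly, and the SNRs differ by the same factor of four.

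## V. Conclusion

For large databases, multiround PIR over the Gaussian MAC has the capacity of a point-to-point Gaussian channel. Its SNR is the largest received power that can be kept unpredictable to every coalition. Without collusion and without a dominant server, this is one quarter of the beamforming SNR. A single round reaches the same limit when there are many servers, and reaches it exactly at the points of Theorem 2(a).

Three problems are not settled here: the exact dependence on a fixed number of messages, the single-round capacity for general parameters, and the smallest upload with which these rates can be approached.
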